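\documentclass{article}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{example}{Example}

\newcommand{\y}{\mathscr{Y}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Pas}{\mathscr{P}_{as}^{+}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\wE}{\widetilde{E}}
\newcommand{\term}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title{A Short Proof of the Weight Basis Theorem for\\ Stable-Limit Non-symmetric Macdonald Functions}
\author{Claude}
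\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bechtloff Weising showed that the stable-limit non-symmetric Macdonald functions are a basis of the ring of almost symmetric functions and are weight vectors for the limit Cherednik operators $\y_i$ of Ion and Wu. We give a short proof of this theorem. A single generating function identity controls both the Cherednik operators and the lowering operators as the number of variables grows. The Macdonald polynomials converge because each is obtained from a monomial by a spectral projector with a fixed number of factors. Linear independence is then read off from one coefficient. As a consequence we also recover the convergence of all symmetric functions in the Cherednik operators, and the fact that one of the resulting operators cuts the $\y$-weight spaces down to lines.
\end{abstract}

\tableofcontents

\section{Introduction}

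Carlsson and Mellit \cite{CM} proved the Shuffle Theorem using a representation of their double Dyck path algebra $\mathbb{A}_{q,t}$. Ion and Wu \cite{IW1} explained this representation in terms of the double affine Hecke algebras of type $GL_n$. They introduced a $t$-adic notion of convergence for sequences of polynomials in more and more variables, and used it to define limit Cherednik operators $\y_1,\y_2,\ldots$ on the ring $\Pas$ of almost symmetric functions.

In $n$ variables the Cherednik operators are diagonalized by the non-symmetric Macdonald polynomials $E_\eta$. Bechtloff Weising \cite{BW1} found the analogous basis in the limit. For every composition $\nu$ the polynomials $E_{\nu*0^m}$ have a limit $\wE_\nu$. Applying the lowering operators $\partial_-$ of $\mathbb{A}_{q,t}$ to these limits produces functions $\wE_{(\mu|\lambda)}$, indexed by a reduced composition $\mu$ and a partition $\lambda$. The First Main Theorem of \cite{BW1} says that they form a $\y$-weight basis of $\Pas$. The Second Main Theorem says that one further operator $\Psi_{p_1}$ makes the spectrum simple.

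The proof in \cite{BW1} obtains the limits by following the statistics of the Haglund--Haiman--Loehr formula \cite{HHL} as $m$ grows. It finds the weights using intertwiners, an induction on the Bruhat order, and relations in $\mathbb{A}_{q,t}$. It proves linear independence by symmetrizing and comparing with the symmetric Macdonald functions, which takes a second induction. Ion and Wu \cite{IW2} independently obtained the limits $\wE_\nu$ and their weights from a triangularity theorem for the $\y_i$ and an analysis of intertwiners; they credit the full basis to \cite{BW1}. The convergence of the operators $\Psi_F$ for all symmetric functions $F$ was conjectured in \cite{BW1} and proved in \cite{BW2} by a long computation.

We reprove all of these convergence statements and both main theorems (Theorems \ref{first} and \ref{second}) without any of those tools. The only results we quote are the affine Hecke algebra relations, the defining properties and eigenvalues of the $E_\eta$, and Jing's formula for the Hall-Littlewood functions. From \cite{BW1,IW1,IW2} we take only definitions. Three observations do the work.
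\begin{itemize}
\item $E_{\nu*0^m}$ is obtained from $x^\nu$ by applying a product of linear factors in the Cherednik operators, and the number of factors does not depend on $m$. So it converges as soon as the Cherednik operators do.
\item The coefficient of $x^\mu$ in $\wE_{(\mu|\lambda)}$ is a symmetric function with leading term a nonzero multiple of $m_\lambda$.
\item A sequence of eigenvectors that converges to a basis of a finite-dimensional space is eventually a basis itself, and the change of basis converges in both directions. This gives the operators $\Psi_F$ with no further computation.
\end{itemize}

The theorems are not new, and several ingredients have precedents. The plan of taking limits, lowering, separating the $\mu$'s by their weights, and counting dimensions is that of \cite{BW1}. Proposition \ref{cherednik} combines results of \cite{IW1} with \cite[Theorem A]{IW2}. Proposition \ref{lowering} is a form of the result of \cite{BW1} that lowering operators are limits of Hecke symmetrizers. We derive both from Lemma \ref{key}, a computation of a kind familiar from \cite{CM,IW1}. Writing an eigenfunction as a projector applied to a monomial is a device of Macdonald \cite{Mac2}; what matters here is that the projector can be chosen uniformly in the number of variables. Lemma \ref{leading} is a weak form of the triangularity of partially symmetric Macdonald polynomials, for which see Lapointe \cite{Lap}, and \cite{BWO} for their relation to the $\wE_{(\mu|\lambda)}$.

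\subsubsection*{Structure of the paper}
Section \ref{notation} fixes notation and states the classical facts we use. Section \ref{operators} takes limits of operators, and Section \ref{limits} takes limits of Macdonald polynomials. The First Main Theorem is proved in Section \ref{basis} and the Second in Section \ref{diagonal}.

\section{Definitions and Notation}\label{notation}

Throughout, $\K=\mathbb{Q}(q,t)$, and sequences of scalars converge in the $t$-adic topology of $\K$. The symbol $\langle z^a\rangle$ extracts the coefficient of $z^a$.

\subsection{Compositions and Partitions}

\begin{defn}
A \term{composition} is a tuple $\mu\in\N^k$, with length $\ell(\mu)=k\geq0$ and size $|\mu|=\sum_i\mu_i$. It is \term{reduced} if it is empty or its last entry is nonzero. A \term{partition} is a weakly decreasing composition with positive entries. We write $\mu*\nu$ for concatenation and $\sort(\mu)$ for the partition formed by the nonzero entries of $\mu$. For partitions, $\theta\prec\lambda$ means that the largest integer with different multiplicities in $\theta$ and $\lambda$ occurs more often in $\lambda$.
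\end{defn}

This is the lexicographic order. It is total, it refines dominance, and it is unaffected by adding the same parts to both partitions. If two entries of a composition are replaced by entries lying strictly between them, then $\sort$ decreases.

The \term{Bruhat order} $<$ on $\N^n$ is generated by two moves. If $i<j$ and $\eta_i<\eta_j$, then $(ij)\eta<\eta$. If moreover $\eta_j-\eta_i>1$, then $\eta+e_i-e_j<(ij)\eta$. Both moves preserve size, and inspecting them gives the one other property we need:
\begin{equation}\label{bruhat}
\zeta<\eta\ \Longrightarrow\ \sort(\zeta)\prec\sort(\eta),\ \text{ or $\zeta$ is a lexicographically larger rearrangement of $\eta$.}
\end{equation}

\subsection{Cherednik Operators and Non-symmetric Macdonald Polynomials}

\begin{defn}
Let $\sP_n^+=\K[x_1,\ldots,x_n]$. Let $s_i$ exchange $x_i$ and $x_{i+1}$, let $X_i$ be multiplication by $x_i$, and put
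\[
T_if=s_if+(1-t)x_i\frac{f-s_if}{x_i-x_{i+1}},\qquad \omega_n^{-1}f=f(x_2,\ldots,x_n,qx_1).
\]
The \term{Cherednik operators} on $\sP_n^+$ are
\begin{equation}\label{Ydef}
Y_i^{(n)}=t^{n+1-i}\,T_{i-1}\cdots T_1\,\omega_n^{-1}\,T_{n-1}^{-1}\cdots T_i^{-1},\qquad 1\leq i\leq n.
\end{equation}
\end{defn}

Our $Y_i^{(n)}$ is $t^n$ times the operator of that name in \cite{BW1}. The operator $T_i$ fixes $s_i$-invariant polynomials and commutes with multiplication by them. We use the following standard relations \cite{Mac3}. The $T_i$ satisfy the braid relations and $(T_i-1)(T_i+t)=0$. The $Y_i^{(n)}$ commute with each other, and
\[
tT_i^{-1}X_i=X_{i+1}T_i,\qquad Y_{i+1}^{(n)}=t^{-1}T_iY_i^{(n)}T_i,\qquad T_jY_i^{(n)}=Y_i^{(n)}T_j\quad(j>i).
\]
Symmetric polynomials in $Y_1^{(n)},\ldots,Y_n^{(n)}$ commute with every $T_j$.

\begin{thm}[{\cite{Che,Mac3}}]\label{classical}
For $\eta\in\N^n$ there is a unique common eigenvector $E_\eta$ of the $Y_i^{(n)}$ in $x^\eta+\Span\{x^\zeta:\zeta<\eta\}$, the \term{non-symmetric Macdonald polynomial}. It satisfies $Y_i^{(n)}E_\eta=y_i(\eta)E_\eta$, where
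\[
y_i(\eta)=q^{\eta_i}t^{r_i(\eta)},\qquad r_i(\eta)=\#\{j<i:\eta_j>\eta_i\}+\#\{j\geq i:\eta_j\geq\eta_i\}.
\]
\end{thm}

These are the polynomials of \cite{HHL} with $q$ inverted. The number $r_i(\eta)$ is the position of $\eta_i$ when the entries of $\eta$ are sorted decreasingly, with ties taken from right to left. Three consequences are immediate.
\begin{enumerate}[(a)]
\item If $\eta_i>0$, then $1\leq r_i(\eta)\leq|\eta|$, and $y_i(\eta)$ does not change when zeros are appended to $\eta$.
\item If $\eta_i=0$, then $y_i(\eta)=t^{n-b}$ for some $0\leq b<i$.
\item The $y_i(\eta)$ are a permutation of $q^{\theta_1}t,\ldots,q^{\theta_n}t^n$, where $\theta$ is $\sort(\eta)$ padded with zeros.
\end{enumerate}

\subsection{Hall-Littlewood Symmetric Functions}

Let $\Lambda$ be the ring of symmetric functions over $\K$, with power sums $p_s$, complete functions $h_a$ and monomial basis $m_\lambda$. We use plethystic notation, with $\fX_k=x_{k+1}+x_{k+2}+\cdots$ and $X=\fX_0$. Thus
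\[
\Exp[(1-t)z\fX_k]=\sum_{a\geq0}z^ah_a[(1-t)\fX_k]=\prod_{l>k}\frac{1-tzx_l}{1-zx_l}.
\]
The \term{Jing operators} on $\Lambda$ are $\mathscr{B}_a(F)=\langle z^a\rangle F[X-z^{-1}]\Exp[(1-t)zX]$. For a partition $\lambda$ of length $r$, the function $\mathscr{B}_{\lambda_1}\cdots\mathscr{B}_{\lambda_r}(1)$ is the Hall-Littlewood function $Q_\lambda$ \cite{Jing}. Hence, by \cite[III.2]{Mac1},
\begin{equation}\label{HL}
\mathscr{B}_{\lambda_1}\cdots\mathscr{B}_{\lambda_r}(1)\in b_\lambda(t)\,m_\lambda+\Span\{m_\theta:\theta\prec\lambda\}.
\end{equation}
Here $b_\lambda(t)\neq0$ is the product of $(1-t)(1-t^2)\cdots(1-t^{e})$ over the multiplicities $e$ of the distinct parts of $\lambda$.

\subsection{Almost Symmetric Functions and Ion-Wu Limits}

Put $\sP(k)^+=\K[x_1,\ldots,x_k]\otimes\Lambda[\fX_k]$. The ring of \term{almost symmetric functions} is $\Pas=\bigcup_k\sP(k)^+$. Since $p_s[\fX_k]=p_s[\fX_{k-1}]-x_k^s$, we have
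\begin{equation}\label{adjoin}
\sP(k)^+=\sP(k-1)^+[x_k].
\end{equation}
Let $\pi_n:\Pas\to\sP_n^+$ set $x_l=0$ for all $l>n$. For $i<k\leq n$ the operator $T_i$ acts on $\sP(k)^+$ and commutes with $\pi_n$.

\begin{defn}\label{convergence}
Let $f_n\in\sP_n^+$ be defined for all large $n$. We say that $f_n$ \term{converges to $f$ in $\sP(k)^+$} if there are finitely many $g_j\in\sP(k)^+$ and convergent sequences $c_{j,n}\to c_j$ in $\K$ with
\[
f_n=\sum_jc_{j,n}\,\pi_ng_j\quad\text{for large }n,\qquad f=\sum_jc_jg_j.
\]
\end{defn}

Such a sequence converges to $f$ in the sense of \cite{IW1}; we have only recorded where the $g_j$ lie. The coefficient of each monomial in $f_n$ tends to its coefficient in $f$, so limits are unique. Limits also respect finite linear combinations with convergent coefficients.

\begin{defn}[\cite{IW1}]\label{IWdef}
Let $\rho$ delete all monomials not divisible by $x_1$. The \term{limit Cherednik operators} on $\Pas$ are
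\[
\y_1f=\lim_n\rho Y_1^{(n)}\pi_nf,\qquad \y_{i+1}=t^{-1}T_i\y_iT_i.
\]
The \term{lowering operator} $\partial_-^{(k)}:\sP(k)^+\to\sP(k-1)^+$ is the $\K[x_1,\ldots,x_{k-1}]$-linear map with
\[
\partial_-^{(k)}\bigl(x_k^aF[\fX_k]\bigr)=\mathscr{B}_a(F)[\fX_{k-1}].
\]
\end{defn}

The existence of the limit defining $\y_1$ is part of Proposition \ref{cherednik} below.

\section{Limits of Cherednik and Hecke Operators}\label{operators}

In this section $k\geq1$ is fixed and $n\geq k$. For $g\in\sP(k-1)^+$, multiplication by $\pi_ng$ commutes with $T_k,\ldots,T_{n-1}$. By \eqref{adjoin}, it is therefore enough to know what these operators do to powers of $x_k$. Put
\[
H_j=\prod_{l=k}^{j}\frac{1-tzx_l}{1-zx_l},\qquad H_{k-1}=1.
\]

\begin{lem}\label{key}
For $k\leq j\leq n$ we have $\displaystyle T_{j-1}\cdots T_k\,\frac{1}{1-zx_k}=\frac{H_{j-1}}{1-zx_j}$.
\end{lem}

\begin{proof}
The case $j=k$ is trivial. For the inductive step, $H_{j-1}$ does not involve $x_j$ or $x_{j+1}$, and
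\[
T_j\frac{1}{1-zx_j}=\frac{1}{1-zx_{j+1}}+\frac{(1-t)zx_j}{(1-zx_j)(1-zx_{j+1})}=\frac{1-tzx_j}{1-zx_j}\cdot\frac{1}{1-zx_{j+1}}.\qedhere
\]
\end{proof}

\begin{prop}\label{cherednik}
If $f_n\to f$ in $\sP(k)^+$ and $i\leq k$, then $Y_i^{(n)}f_n\to\y_if$ in $\sP(k)^+$. Moreover, $\y_k$ annihilates $\sP(k-1)^+$.
\end{prop}

\begin{proof}
The $Y_i^{(n)}$ and the $\y_i$ obey the same recursion in $i$, so we may take $i=1$. By linearity we may take $f_n=\pi_nf$. For $g\in\sP(k-1)^+$ we have $\omega_n^{-1}\pi_ng=\pi_ng^*$, where $g^*\in\sP(k)^+$ is obtained from $g$ by the substitutions $x_l\mapsto x_{l+1}$ for $l<k$ and $\fX_{k-1}\mapsto qx_1+\fX_k$.

Write $T_{k-1}^{-1}\cdots T_1^{-1}f=\sum_ag_ax_k^a$ with $g_a\in\sP(k-1)^+$. For $a\geq1$, the relation $tT_j^{-1}X_j=X_{j+1}T_j$ and Lemma \ref{key} give
\[
t^{n-k}T_{n-1}^{-1}\cdots T_k^{-1}x_k^a=x_nT_{n-1}\cdots T_kx_k^{a-1}=x_n\langle z^{a-1}\rangle\frac{H_{n-1}}{1-zx_n}.
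\]
Substituting in \eqref{Ydef}, we find
\[
Y_1^{(n)}\pi_nf=\pi_n\bigl(x_1A+t^ng_0^*\bigr),\qquad A=qt^k\sum_{a\geq1}g_a^*\,\langle z^{a-1}\rangle\frac{\Exp[(1-t)z\fX_k]}{1-qzx_1}\in\sP(k)^+.
\]
Neither $A$ nor $g_0^*$ depends on $n$, and $\rho$ fixes $x_1A$. So $Y_1^{(n)}\pi_nf$ and $\rho Y_1^{(n)}\pi_nf$ both converge to $x_1A$ in $\sP(k)^+$. Thus $\y_1f$ exists and the first claim holds.

For $g\in\sP(k-1)^+$, formula \eqref{Ydef} gives $Y_k^{(n)}\pi_ng=t^{n+1-k}\pi_n(T_{k-1}\cdots T_1g^*)$, which tends to $0$. Hence $\y_kg=0$.
\end{proof}

The same identity expresses the lowering operator as a limit of elements of the finite Hecke algebra. Define
\[
D_k^{(n)}=(1-t)\sum_{j=k}^nt^{n-j}\,T_{j-1}\cdots T_k.
\]

\begin{prop}\label{lowering}
If $f_n\to f$ in $\sP(k)^+$, then $D_k^{(n)}f_n\to\partial_-^{(k)}f$ in $\sP(k-1)^+$.
\end{prop}

\begin{proof}
We may take $f=gx_k^a$ with $g\in\sP(k-1)^+$, and $f_n=\pi_nf$. Since $(1-t)H_{j-1}/(1-zx_j)=H_j-tH_{j-1}$, Lemma \ref{key} gives a telescoping sum:
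\[
D_k^{(n)}\frac{1}{1-zx_k}=\sum_{j=k}^nt^{n-j}(H_j-tH_{j-1})=H_n-t^{n-k+1}.
\]
Hence $D_k^{(n)}\pi_nf$ converges in $\sP(k-1)^+$ to $g\,h_a[(1-t)\fX_{k-1}]$.

By definition, $\partial_-^{(k)}$ substitutes $x_k\mapsto z^{-1}$ and $\fX_k\mapsto\fX_{k-1}-z^{-1}$, multiplies by $\Exp[(1-t)z\fX_{k-1}]$, and takes the constant term in $z$. The substitution fixes $\fX_{k-1}=x_k+\fX_k$, so it fixes $g$. Therefore $\partial_-^{(k)}f=g\,h_a[(1-t)\fX_{k-1}]$ as well.
\end{proof}

\section{Limits of Non-symmetric Macdonald Polynomials}\label{limits}

The composition $\nu*0^{n-k}$ is singled out among those of its size by its first $k$ entries. So the first $k$ Cherednik operators suffice to project onto $E_{\nu*0^{n-k}}$, however large $n$ is.

\begin{prop}\label{Elimit}
Let $\nu$ be a composition of length $k$. Then $E_{\nu*0^{n-k}}$ converges in $\sP(k)^+$. We denote its limit by $\wE_\nu$.
\end{prop}

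\begin{proof}
For each $i$ with $\nu_i>0$, consider the set of scalars
\[
C_i^{(n)}=\{q^at^b:0<a<\nu_i,\ 1\leq b\leq|\nu|\}\ \cup\ \{t^{n-b}:0\leq b<i\},
\]
and put
\[
\Pi^{(n)}=\prod_{i:\,\nu_i>0}\ \prod_{c\in C_i^{(n)}}\frac{Y_i^{(n)}-c}{y_i(\nu)-c}.
\]
The exponent of $q$ is $\nu_i$ in $y_i(\nu)$ and is smaller in $c$. So each denominator is nonzero and has a nonzero limit.

By (a), $\Pi^{(n)}$ fixes $E_{\nu*0^{n-k}}$. Any other $\eta\in\N^n$ of size $|\nu|$ has $\eta_i<\nu_i$ for some $i\leq k$. Then $y_i(\eta)\in C_i^{(n)}$ by (a) and (b), so $\Pi^{(n)}$ annihilates $E_\eta$. By the unitriangularity in Theorem \ref{classical}, $x^\nu-E_{\nu*0^{n-k}}$ is a linear combination of such $E_\eta$. Therefore
\[
E_{\nu*0^{n-k}}=\Pi^{(n)}x^\nu.
\]
The number of factors in $\Pi^{(n)}$ is independent of $n$, and each of them preserves convergence in $\sP(k)^+$ by Proposition \ref{cherednik}.
\end{proof}

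\begin{example}
For $\nu=(0,1)$ we have $y_2(\nu)=qt$ and $C_2^{(n)}=\{t^n,t^{n-1}\}$, so $\wE_{(0,1)}=(\y_2/qt)^2x_2$. Since $\y_2x_1=0$ and $\y_2x_2=qt(x_2+(1-t)x_1)$, we get $\wE_{(0,1)}=x_2+(1-t)x_1$.
\end{example}

\section{The $\y$-Weight Basis of $\Pas$}\label{basis}

\subsection{The Functions $\wE_{(\mu|\lambda)}$ and Their Weights}

Throughout this section $\mu$ is a reduced composition of length $k$ and $\lambda$ is a partition of length $r$.

\begin{defn}[\cite{BW1}]
The \term{stable-limit non-symmetric Macdonald function} indexed by $(\mu|\lambda)$ is
\[
\wE_{(\mu|\lambda)}=\partial_-^{(k+1)}\cdots\partial_-^{(k+r)}\wE_{\mu*\lambda}.
\]
\end{defn}

By Propositions \ref{lowering} and \ref{Elimit},
\begin{equation}\label{approx}
E^{(n)}_{(\mu|\lambda)}:=D_{k+1}^{(n)}\cdots D_{k+r}^{(n)}E_{\mu*\lambda*0^{n-k-r}}\ \longrightarrow\ \wE_{(\mu|\lambda)}\quad\text{in }\sP(k)^+.
\end{equation}
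In particular $\wE_{(\mu|\lambda)}$ is homogeneous of degree $|\mu|+|\lambda|$. The operators $D_j^{(n)}$ in \eqref{approx} involve only $T_{k+1},\ldots,T_{n-1}$.

\begin{prop}\label{weights}
We have $\y_i\wE_{(\mu|\lambda)}=\widetilde\alpha_{(\mu|\lambda)}(i)\,\wE_{(\mu|\lambda)}$ for all $i\geq1$, where
\[
\widetilde\alpha_{(\mu|\lambda)}(i)=\begin{cases}q^{\mu_i}t^{r_i(\mu*\lambda)}&\text{if $i\leq k$ and $\mu_i>0$,}\\0&\text{otherwise.}\end{cases}
\]
\end{prop}

\begin{proof}
If $i>k$, then $\y_i$ annihilates $\sP(k)^+\subset\sP(i-1)^+$. If $i\leq k$, then $Y_i^{(n)}$ commutes with $T_{k+1},\ldots,T_{n-1}$, so
\[
Y_i^{(n)}E^{(n)}_{(\mu|\lambda)}=y_i(\mu*\lambda*0^{n-k-r})\,E^{(n)}_{(\mu|\lambda)}.
\]
By (a) and (b) the eigenvalue tends to $\widetilde\alpha_{(\mu|\lambda)}(i)$. Now apply Proposition \ref{cherednik}.
\end{proof}

\subsection{A Leading Coefficient and the First Main Theorem}

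Let $\langle x^\mu\rangle$ extract the coefficient of $x_1^{\mu_1}\cdots x_k^{\mu_k}$, which is a function of $x_{k+1},x_{k+2},\ldots$.

\begin{lem}\label{leading}
We have $\langle x^\mu\rangle\wE_{(\mu|\lambda)}\in b_\lambda(t)\,m_\lambda[\fX_k]+\Span\{m_\theta[\fX_k]:\theta\prec\lambda\}$.
\end{lem}

\begin{proof}
Put $u=x_{k+1}^{\lambda_1}\cdots x_{k+r}^{\lambda_r}$. Call a monomial in $x_{k+1},x_{k+2},\ldots$ \emph{low} if its exponent vector $\zeta$ has $\sort(\zeta)\prec\lambda$. Let $L_n$ be the span of the low monomials in $x_{k+1},\ldots,x_n$.

Suppose $\mu*\zeta<\mu*\lambda*0^{n-k-r}$. No rearrangement of $\lambda*0^{n-k-r}$ is lexicographically larger than it, so \eqref{bruhat} gives $\sort(\mu*\zeta)\prec\sort(\mu*\lambda)$. Hence $\sort(\zeta)\prec\lambda$, and so
\[
\langle x^\mu\rangle E_{\mu*\lambda*0^{n-k-r}}\in u+L_n.
\]
For $k<j<n$ the operator $T_j$ commutes with $\langle x^\mu\rangle$. It also preserves $L_n$, because each monomial of $T_j(x_j^ax_{j+1}^b)$ either has exponents $a,b$ in some order or has both exponents strictly between $a$ and $b$. Therefore
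\[
\langle x^\mu\rangle E^{(n)}_{(\mu|\lambda)}-D_{k+1}^{(n)}\cdots D_{k+r}^{(n)}u\in L_n.
\]
Let $n\to\infty$, one coefficient at a time. By \eqref{approx} and Proposition \ref{lowering}, the symmetric function $\langle x^\mu\rangle\wE_{(\mu|\lambda)}$ differs only in low monomials from
\[
\partial_-^{(k+1)}\cdots\partial_-^{(k+r)}u=\mathscr{B}_{\lambda_1}\cdots\mathscr{B}_{\lambda_r}(1)[\fX_k].
\]
The lemma now follows from \eqref{HL}.
\end{proof}

\begin{thm}[First Main Theorem]\label{first}
The functions $\wE_{(\mu|\lambda)}$, for $\mu$ a reduced composition and $\lambda$ a partition, form a $\y$-weight basis of $\Pas$, with weights $\widetilde\alpha_{(\mu|\lambda)}$. Those with $\ell(\mu)\leq K$ form a basis of $\sP(K)^+$.
\end{thm}

\begin{proof}
They are weight vectors by Proposition \ref{weights}. The weight determines $\mu$: its nonzero entries are in the positions where $\mu_i>0$, and their $q$-exponents are these $\mu_i$. Since distinct weight spaces are independent, it suffices to prove linear independence for a fixed $\mu$. This follows by applying $\langle x^\mu\rangle$, because the resulting symmetric functions have distinct leading terms by Lemma \ref{leading}.

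The degree $d$ part of $\sP(K)^+$ has the finite basis $x^\eta m_\lambda[\fX_K]$, with $\eta\in\N^K$ and $|\eta|+|\lambda|=d$. Deleting trailing zeros identifies $\N^K$ with the set of reduced compositions of length at most $K$. So the $\wE_{(\mu|\lambda)}$ with $\ell(\mu)\leq K$ and $|\mu|+|\lambda|=d$ are as many as the dimension of this space. They lie in it and are independent, so they span it. Now let $d$ and $K$ vary.
\end{proof}

\begin{remark*}
In \cite{BW2,BWO} the function $\wE_{(\mu|\lambda)}$ is defined as $\lim_n\epsilon_k^{(n)}E_{\mu*\lambda*0^{n-k-r}}$, where $\epsilon_j^{(n)}$ is the trivial idempotent of the Hecke algebra generated by $T_{j+1},\ldots,T_{n-1}$. The two definitions agree. Indeed, factoring permutations over cosets gives $D_j^{(n)}\epsilon_j^{(n)}=(1-t^{n-j+1})\epsilon_{j-1}^{(n)}$, and $\epsilon_{k+r}^{(n)}$ fixes $E_{\mu*\lambda*0^{n-k-r}}$ for large $n$ by Proposition \ref{Elimit}. So that sequence differs from \eqref{approx} by scalars tending to $1$.
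\end{remark*}

\section{Diagonal Operators and the Second Main Theorem}\label{diagonal}

\begin{defn}
For $F\in\Lambda$ put $\Psi_F^{(n)}=F(Y_1^{(n)},\ldots,Y_n^{(n)})$. For a composition $\nu$, let $\theta$ be $\sort(\nu)$ followed by infinitely many zeros, and put $\kappa_\nu=\sum_{j\geq1}q^{\theta_j}t^j$.
\end{defn}

Each $p_s[\kappa_\nu]=\sum_jq^{s\theta_j}t^{sj}$ has a geometric tail, so $F[\kappa_\nu]\in\K$ for all $F\in\Lambda$.

\begin{thm}[Second Main Theorem]\label{second}
Let $F\in\Lambda$. For every $f\in\Pas$ the limit $\Psi_Ff=\lim_n\Psi_F^{(n)}\pi_nf$ exists in $\Pas$, and
\[
\Psi_F\wE_{(\mu|\lambda)}=F[\kappa_{\mu*\lambda}]\,\wE_{(\mu|\lambda)}.
\]
The operators $\Psi_{p_1},\y_1,\y_2,\ldots$ commute, and their joint weight spaces are the lines spanned by the $\wE_{(\mu|\lambda)}$.
\end{thm}

\begin{proof}
Since $\Psi_F^{(n)}$ commutes with every $T_j$, fact (c) shows that $E^{(n)}_{(\mu|\lambda)}$ is an eigenvector of $\Psi_F^{(n)}$ with eigenvalue $F(q^{\theta_1}t,\ldots,q^{\theta_n}t^n)$, where $\theta$ is $\sort(\mu*\lambda)$ padded with zeros. This eigenvalue tends to $F[\kappa_{\mu*\lambda}]$, as is clear for power sums and hence for all $F$.

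Fix $K$ and $d$. Let $v_1,\ldots,v_N$ be the basis of the degree $d$ part of $\sP(K)^+$ given by Theorem \ref{first}. Let $v_j^{(n)}\to v_j$ be the sequences \eqref{approx}, and let $\xi_j^{(n)}\to\xi_j$ be their eigenvalues. Taking degree $d$ components in Definition \ref{convergence}, we can write
\[
v_j^{(n)}=\sum_lM^{(n)}_{jl}\,\pi_nv_l,
\]
where the $N\times N$ matrix $M^{(n)}$ tends to the identity. By Cramer's rule, $M^{(n)}$ is invertible for large $n$ and its inverse $W^{(n)}$ also tends to the identity. Hence
\[
\Psi_F^{(n)}\pi_nv_l=\sum_jW^{(n)}_{lj}\,\xi_j^{(n)}v_j^{(n)}\ \longrightarrow\ \xi_lv_l.
\]
By linearity this proves the first assertion.

The operators $\Psi_{p_1}$ and $\y_i$ commute because they are diagonal in the same basis. The $\y$-weight of $\wE_{(\mu|\lambda)}$ determines $\mu$. The expansion of $\kappa_{\mu*\lambda}$ in powers of $t$ determines $\sort(\mu*\lambda)$, and together with $\mu$ this determines $\lambda$. So distinct basis elements have distinct joint weights.
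\end{proof}

\begin{thebibliography}{BWO}

\bibitem[BW1]{BW1} M.~J. Bechtloff Weising, \emph{Stable-limit non-symmetric Macdonald functions}, Algebr. Comb. \textbf{7} (2024), no.~6, 1845--1878. arXiv:2307.05864.

\bibitem[BW2]{BW2} M.~J. Bechtloff Weising, \emph{Delta operators on almost symmetric functions}, arXiv:2405.09846.

\bibitem[BWO]{BWO} M.~J. Bechtloff Weising and D.~Orr, \emph{Stable-limit partially symmetric Macdonald functions and parabolic flag Hilbert schemes}, arXiv:2410.13642.

\bibitem[CM]{CM} E.~Carlsson and A.~Mellit, \emph{A proof of the shuffle conjecture}, J. Amer. Math. Soc. \textbf{31} (2018), 661--697.

\bibitem[Che]{Che} I.~Cherednik, \emph{Nonsymmetric Macdonald polynomials}, Int. Math. Res. Not. (1995), no.~10, 483--515.

\bibitem[HHL]{HHL} J.~Haglund, M.~Haiman and N.~Loehr, \emph{A combinatorial formula for nonsymmetric Macdonald polynomials}, Amer. J. Math. \textbf{130} (2008), 359--383.

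\bibitem[IW1]{IW1} B.~Ion and D.~Wu, \emph{The stable limit DAHA and the double Dyck path algebra}, J. Inst. Math. Jussieu \textbf{23} (2024). arXiv:2011.12189.

\bibitem[IW2]{IW2} B.~Ion and D.~Wu, \emph{The stable limit DAHA: the structure of the standard representation}, arXiv:2504.03113.

\bibitem[Jin]{Jing} N.~Jing, \emph{Vertex operators and Hall-Littlewood symmetric functions}, Adv. Math. \textbf{87} (1991), 226--248.

\bibitem[Lap]{Lap} L.~Lapointe, \emph{$m$-Symmetric functions, non-symmetric Macdonald polynomials and positivity conjectures}, arXiv:2206.05177.

\bibitem[Mac1]{Mac1} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mac2]{Mac2} I.~G. Macdonald, \emph{Orthogonal polynomials associated with root systems}, S\'em. Lothar. Combin. \textbf{45} (2000), Art.~B45a.

\bibitem[Mac3]{Mac3} I.~G. Macdonald, \emph{Affine Hecke Algebras and Orthogonal Polynomials}, Cambridge University Press, 2003.

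\end{thebibliography}

\end{document}
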